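# Two-Sided Bounds on the Isgur-Wise Function from the Lattice

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We show that the Isgur-Wise function at physical recoil is bounded from above and below by explicit linear combinations of Euclidean correlators in which a static quark line is bent through a few angles. The bounds follow from reflection positivity and rotational invariance. They hold at infinite quark mass, require no parametrization, include the excited-state error, and close exponentially fast with the number of angles. We give a lattice formulation free of velocity renormalization and power subtractions, its one-loop matching to the $\overline{\rm MS}$ scheme, and the resulting heavy-quark-limit bounds on $|V_{cb}|$. No simulation is reported.

When the $b$ and $c$ quarks are taken to be infinitely heavy, every form factor for $\bar B\to D^{(*)}l\bar\nu$ decays reduces to one function, $\xi(\omega)$, of the product $\omega=v\cdot v'$ of the meson velocities[1]. Its shape, beginning with the slope $\rho^2=-\xi'(1)$, enters the determination of $|V_{cb}|$. Lellouch and the UKQCD Collaboration found $\rho^2=1.2^{+7}_{-2}$ from the quenched elastic form factor of a $D$ meson[2] (see also Ref. [3]). They had to neglect $1/m_c$ corrections, assume ground-state dominance and fit to a model. We derive here a lattice determination of $\xi(\omega)$ which needs none of these steps. What we improve is the method and the control of its errors: we do not obtain new numerical values for $\rho^2$ or $|V_{cb}|$.

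Instead of giving the heavy quark a momentum, we bend its world line in Euclidean space. Let $n(\alpha)=(0,0,\sin\alpha,\cos\alpha)$. The quark arrives at the origin along $n=n(-\theta/2)$ and leaves along $n'=n(\theta/2)$, where $0\le\theta<\pi$. With $x=-Tn$ and $y=Tn'$, we consider

$$C(\theta,T)=\left\langle{\rm tr}\left[\gamma_5\Pi_{n'}W(y,0)\,W(0,x)\Pi_n\gamma_5\,S(x,y)\right]\right\rangle , \qquad (1)$$

where $W$ is a straight Wilson line, $\Pi_n=(1+n\cdot\gamma)/2$ and $S$ is the light-quark propagator. At $\theta=0$ this is the usual static two-point function. We form the ratio

$$f_T(u)=\frac{C(\theta,T)}{\cos(\theta/2)\,C(0,T)}\ ,\qquad u=\theta^2 . \qquad (2)$$

Because the corner produces a logarithmic divergence, we first work at finite cutoff. We make two assumptions.

(A) The regulated, unquenched theory is reflection positive in $x_4$. It is invariant under parity and under translations and rotations of the $(x_3,x_4)$ plane. Correlators of Wilson lines and of quark fields at distinct points are finite and continuous.

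(B) The lowest energy in $C(0,T)$ is that of the ground-state meson, $E_0$, and all other energies are at least $E_1>E_0$.

The regulator we have in mind is the transverse lattice[4], in which only $x_1$ and $x_2$ are discrete, with spacing $a_\perp$. We take its existence for granted, as one does for any continuum limit in lattice QCD. It enters only the derivation and need not be simulated.

To state the result, define from the two-point function

$$\bar E=-\tfrac12\partial_T\ln C(0,T),\qquad \delta E^2=\tfrac14\partial_T^2\ln C(0,T),\qquad \epsilon_T=\frac{\delta E}{\sqrt{\delta E^2+(E_1-\bar E)^2}}\ , \qquad (3)$$

and take $T$ large enough that $\bar E<E_1$. Choose points $0=u_0<u_1<u_2<\dots<\pi^2$, and let $p_m(u)$ be the polynomial of degree at most $m$ which agrees with $f_T$ at $u_0,\dots,u_m$. Write $\omega=\cosh\tau$ and $s=\tau^2$.

*For every odd $l$ and even $m$ with $u_l,u_m\ge s$,*

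$$p_l(-s)-2\epsilon_T\ \le\ \sqrt{\frac{\omega+1}{2}}\;\xi(\omega)\ \le\ p_m(-s)+2\epsilon_T . \qquad (4)$$

*Moreover, for every $m\ge1$ and any $U$ with $u_m<U<\pi^2$,*

$$|p_m(-s)-p_{m-1}(-s)|\ \le\ f_T(U)\prod_{j=1}^m\frac{s+u_{j-1}}{U-u_j}\ . \qquad (5)$$

The semi-leptonic range, $\omega\le1.6$, corresponds to $s<1.1$. For angles up to $\pi/2$ and $U=9$, each factor in the product is below $0.55$. Thus the continuation error falls exponentially with $m$ at fixed $T$, while $\epsilon_T$ falls exponentially with $T$ by (B).

To prove these statements, we first show that $f_T$ is the Laplace transform of a probability measure. Consider functionals of the fields at $x_4<0$ which carry an open color index at the origin. They also carry a heavy-quark spin index, on which we do not let rotations act. Reflection in $x_4$ defines a positive scalar product on these functionals and hence, after null vectors are removed, a Hilbert space[5]. It is the space of the light degrees of freedom around a static source.

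Let $D_\alpha$, for $0<\alpha<\pi/2$, be spanned by functionals supported in wedges about the negative $x_4$ axis with half-opening less than $\pi/2-\alpha$. We take the Hilbert space to be the completion of the union of the $D_\alpha$. Let $R(\alpha)$ be the rotation by $-\alpha$, acting on $D_\alpha$. Since reflection reverses the sense of a rotation, rotational invariance makes $R(\alpha)$ symmetric. It maps null vectors to null vectors, as one sees by applying $\|R(\beta)\Psi\|^2=\langle\Psi|R(2\beta)\Psi\rangle$ in small steps.

We now use the theorem of Klein and Landau and of Fröhlich[6]. Let the subspaces $D_\alpha$ grow as $\alpha$ decreases and have a dense union. Let $R(\alpha)$ be symmetric on $D_\alpha$ and weakly continuous, with $R(0)=1$, $R(\beta)D_{\alpha+\beta}\subset D_\alpha$, and $R(\alpha)R(\beta)=R(\alpha+\beta)$ on $D_{\alpha+\beta}$. Then there is a unique self-adjoint $K$ with $R(\alpha)=e^{\alpha K}$ on $D_\alpha$. All these conditions hold here. In the same way, translating a functional into the past and filling the gap with a straight line defines $e^{-tH}$, where $H$ is the static Hamiltonian.

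Consider the functional

$$\Psi_T=W(0,x_0)\,\Pi_+\gamma_5\,q(x_0),\qquad x_0=-Tn(0),\qquad \Pi_+=\tfrac12(1+\gamma_4).$$

It belongs to every $D_\alpha$, and $\|\Psi_T\|^2=C(0,T)$. Spinors are rotated by $\Sigma(\alpha)=\exp(\alpha\gamma_3\gamma_4/2)$, so that $R(\theta/2)\Psi_T=W(0,x)\Pi_+\gamma_5\Sigma(\theta/2)q(x)$. From $\Pi_{n(\alpha)}=\Sigma(\alpha)\Pi_+\Sigma(-\alpha)$ and $\Pi_+\gamma_3\gamma_4\Pi_+=0$ we get

$$\Pi_{n'}\Pi_n=\cos(\theta/2)\,\Sigma(\theta/2)\,\Pi_+\,\Sigma(\theta/2). \qquad (6)$$

The outgoing leg in Eq. (1) is the mirror image of the incoming one. Therefore $C(\theta,T)=\cos(\theta/2)\,\|R(\theta/2)\Psi_T\|^2$.

Let $\nu_T$ be the spectral measure of $K$ in the state $\psi_T=\Psi_T/\|\Psi_T\|$. Parity makes it even, and so

$$f_T(u)=\int d\nu_T(k)\cosh(k\sqrt u)=\sum_{r\ge0}a_ru^r,\qquad a_r=\frac1{(2r)!}\int d\nu_T(k)\,k^{2r}\ \ge0 . \qquad (7)$$

The series converges for $|u|<\pi^2$. The integral extends $f_T$ to the whole negative axis, where $f_T(-s)=\langle\psi_T|\cos\tau K|\psi_T\rangle$.

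The unitary operator $e^{i\tau K}$ is the Lorentz boost about the position of the source, since this is how boosts are reconstructed from a Euclidean theory[6]. The Isgur-Wise function is defined by the overlap of the ground-state light cloud with the boosted cloud, which equals $\bar u(v')u(v)\,\xi(\omega)$ for spinors of unit norm[1, 7]. Thus, if $\phi$ is the normalized ground-state component of $\psi_T$,

$$F(\omega)\equiv\langle\phi|\cos\tau K|\phi\rangle=\cosh(\tau/2)\,\xi(\omega). \qquad (8)$$

Two errors separate $p_m(-s)$ from $F(\omega)$. The first comes from the continuation to negative $u$. In terms of divided differences, Newton's remainder formula reads

$$f_T(-s)-p_m(-s)=(-1)^{m+1}f_T[u_0,\dots,u_m,-s]\,\prod_{j=0}^m(s+u_j). \qquad (9)$$

The divided difference of $u^r$ at points $y_0,\dots,y_N$ vanishes for $r<N$. Otherwise it equals $h_{r-N}(y_0,\dots,y_N)$, where $\sum_ih_it^i=\prod_j(1-y_jt)^{-1}$. Now

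$$\frac1{(1-u_mt)(1+st)}=\sum_{i\ge0}\frac{u_m^{i+1}-(-s)^{i+1}}{u_m+s}\,t^i$$

has non-negative coefficients when $s\le u_m$, and so do the remaining factors $(1-u_jt)^{-1}$. Together with $a_r\ge0$, this gives

$$f_T[u_0,\dots,u_m,-s]\ge0 . \qquad (10)$$

Hence $p_m(-s)$ lies below $f_T(-s)$ for odd $m$ and above it for even $m$.

The left side of Eq. (5) equals $f_T[u_0,\dots,u_m]\prod_{j<m}(s+u_j)$. Positivity also gives $a_r\le f_T(U)/U^r$, so that

$$f_T[u_0,\dots,u_m]\le f_T(U)\sum_{i\ge0}\frac{h_i(u_0,\dots,u_m)}{U^{m+i}}=\frac{f_T(U)}{\prod_{j=1}^m(U-u_j)}\ .$$

This proves Eq. (5).

The second error comes from excited states. It can be bounded because the boost is unitary. Let $\cos\chi=\langle\phi|\psi_T\rangle$, and let $Q$ project on the excited states. The mean and variance of $H$ in $\psi_T$ are $\bar E$ and $\delta E^2$. By the Cauchy-Schwarz inequality,

$$(E_1-\bar E)\sin^2\chi\le\langle(H-\bar E)Q\rangle=\langle(H-\bar E)(Q-\sin^2\chi)\rangle\le\delta E\,\sin\chi\cos\chi ,$$

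which gives $\sin\chi\le\epsilon_T$.

For a unit vector $\psi$, define $b_\psi\in[0,\pi/2]$ by $\cos b_\psi=\|\cos(\tau K/2)\psi\|$. Then $\sin b_\psi=\|\sin(\tau K/2)\psi\|$ and $\cos2b_\psi=\langle\psi|\cos\tau K|\psi\rangle$. We insert $\cos^2(\tau K/2)+\sin^2(\tau K/2)=1$ in $\langle\phi|\psi_T\rangle$ and apply the Cauchy-Schwarz inequality to each term. This gives $\cos\chi\le\cos(b_\phi-b_{\psi_T})$, that is,

$$\left|\arccos F(\omega)-\arccos f_T(-s)\right|\le2\chi . \qquad (11)$$

It follows that $|F(\omega)-f_T(-s)|\le2\sin\chi\le2\epsilon_T$, which completes the proof of Eq. (4). At small recoil it is better to use Eq. (11) directly.

Bounds on the slope require one further condition. Suppose that $f_T(U)$ stays bounded as $T\to\infty$ for some $U$. A plateau at a single angle would signal this; we have not proved it, and Eq. (4) does not depend on it. By Eq. (7) the $f_T$ are then uniformly bounded in the disc $|u|<U$. By Eq. (11) they converge on its negative radius. Vitali's theorem implies that they converge throughout the disc, to a function with non-negative Taylor coefficients. Therefore

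$$\lim_{T\to\infty}\frac{C(\theta,T)}{C(0,T)}=\frac{1+\cos\theta}{2}\,\xi(\cos\theta),\qquad\theta^2<U . \qquad (12)$$

The bent line thus measures the Isgur-Wise function itself, below zero recoil. Since $F=1-(\rho^2-\frac14)s/2+\dots$, letting $T\to\infty$ and then $s\to0$ in Eq. (4) gives

$$\tfrac14+2p_m'(0)\ \le\ \rho^2\ \le\ \tfrac14+2p_l'(0) \qquad (13)$$

for odd $l$, even $m\ge2$ and $u_l,u_m<U$.

At large recoil, a measurement at one large angle $\Theta$ can improve on polynomial interpolation. By Eq. (7), $|f_T(\theta^2)|\le f_T(\Theta^2)$ in the strip $|{\rm Re}\,\theta|\le\Theta$. So $f_T$ is a bounded analytic function of $\zeta=\tan^2(\pi\theta/4\Theta)$ in the unit disc. Let $\zeta_j$ be the images of $u_0,\dots,u_m<\Theta^2$, and let $z=-\tanh^2(\pi\tau/4\Theta)$ be the image of $-s$. Set $B(\zeta)=\prod_j(\zeta-\zeta_j)/(1-\zeta_j\zeta)$, and let $B_j$ be the same product without its $j$th factor. Then

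$$\Big|F(\omega)-\sum_{j=0}^mc_jf_T(u_j)\Big|\le f_T(\Theta^2)\,|B(z)|+2\epsilon_T,\qquad c_j=\frac{B_j(z)}{B_j(\zeta_j)}\,\frac{(1-z^2)(1-\zeta_j^2)}{(1-z\zeta_j)^2}\ . \qquad (14)$$

This is an application of Osipenko's interpolation formula[8]. By the residue theorem, $f_T(-s)-\sum_jc_jf_T(u_j)$ equals

$$\oint_{|\zeta|=1}\frac{d\zeta}{2\pi i}\,\frac{1-z^2}{(\zeta-z)(1-z\zeta)}\,\frac{B(z)}{B(\zeta)}\,f_T .$$

On the circle the first two factors form the Poisson probability measure and $|B(\zeta)|=1$. Equation (14) then follows from Eq. (11).

We now remove the cutoff. The self-energy of the line and the renormalization of its end points cancel in Eq. (2). What remains is the multiplicative renormalization of the cusp, by a factor which is the same analytic function of $\omega$ on both sides of $\omega=1$[9]. Its one-loop value comes from gluon exchange between the two legs. Take any Feynman-gauge propagator $D$ which is rotationally invariant in the plane of the cusp. In polar coordinates,

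$$\int_0^\infty\! d\ell\int_0^\infty\! d\ell'\,D(|\ell n+\ell'n'|)=\frac{\theta}{\sin\theta}\int_0^\infty r\,dr\,D(r).$$

Multiplying by $-g^2C_F\cos\theta$ and subtracting the value at $\theta=0$, we find

$$\delta\ln f=\frac{g^2C_F}{2\pi}(1-\theta\cot\theta)\,I,\qquad I=\int\frac{d^2k_\perp}{(2\pi)^2}\,\tilde D(k_\perp,k_3=k_4=0). \qquad (15)$$

With a small gluon mass $\lambda$, $4\pi I$ takes the following values:

- $\ln(\mu^2/\lambda^2)$ in the $\overline{\rm MS}$ scheme;
- $\ln[32/(a_\perp^2\lambda^2)]$ on the transverse lattice;
- $\ln[e^{-\gamma_E}/(2t\lambda^2)]$ when the line is built from gauge fields at gradient-flow time $t$[10], which multiplies $\tilde D$ by $e^{-2tk^2}$.

The three schemes therefore agree at every angle, up to $\mathcal O(\alpha_s^2)$ and power corrections, when

$$\mu^2=32/a_\perp^2=e^{-\gamma_E}/(2t) . \qquad (16)$$

Equation (15) also checks our identification of $K$. For a spinless source coupled to a free massive vector field it exponentiates, with $C_F=1$. The overlap of the two coherent clouds, computed directly in Minkowski space as an integral over rapidity $\eta$, has logarithm

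$$-\frac{g^2I}{8\pi}\int d\eta\,[\tanh \eta-\tanh(\eta-\tau)]^2=-\frac{g^2I}{2\pi}(\tau\coth\tau-1).$$

This is Eq. (15) at $\theta=i\tau$.

The alternating bounds can be carried over to the renormalized function without knowing the higher orders precisely. Write $f^{\overline{\rm MS}}=Z(u)f$. The Leibniz rule gives

$$(fZ)[u_0,\dots,u_m,-s]=\sum_{r=0}^mf[u_0,\dots,u_r]\,Z[u_r,\dots,u_m,-s]+f[u_0,\dots,u_m,-s]\,Z(-s).$$

So Eq. (10) holds exactly for $f^{\overline{\rm MS}}$ whenever $Z(-s)$ and these $m+1$ divided differences of $Z$ are non-negative. At one loop,

$$Z=1+\frac{2\alpha_s}{3\pi}\,\ln\frac{\mu^2a_\perp^2}{32}\;\sum_{i\ge1}\frac{2u}{i^2\pi^2-u}\ . \qquad (17)$$

We may choose the auxiliary spacing so that $a_\perp>\sqrt{32}/\mu$. All Taylor coefficients of Eq. (17) are then positive, and the argument leading to Eq. (10) makes the divided differences strictly positive. Higher-order and power corrections leave the inequalities intact unless they are large enough to reverse one of these signs.

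For a simulation on an ordinary hypercubic lattice, we take both legs from the orbit of the vector $(2,1,0,0)$ under the hypercubic group. Each step consists of three links, along the long, short and long directions in turn. All legs with the same number of steps are then symmetry images of one another, so their self-energies cancel in Eq. (2) at any lattice spacing. The angle is fixed by geometry and is not renormalized.

Pairing $(2,1,0,0)$ with $(1,2,0,0)$, $(2,-1,0,0)$, $(1,0,2,0)$, $(0,1,2,0)$ and $(0,0,2,1)$ gives

$$\cos\theta_j=1-j/5,\qquad j=1,\dots,5 ,$$

and reversing the second vector gives the corresponding negative cosines. One takes the continuum limit at fixed flow time and converts with Eq. (16). No sequential propagators are needed. With $f_j=f_\infty(\theta_j^2)$, the first three angles give, to the digits shown,

$$9.316(f_1-1)-2.161(f_2-1)\ \le\ \rho^2-\tfrac14\ \le\ 13.465(f_1-1)-5.999(f_2-1)+1.177(f_3-1). \qquad (18)$$

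To illustrate the width of the bounds, we insert the trial function $\xi=[2/(\omega+1)]^{5/2}$. Its slope, $1.25$, is close to that of Ref. [2], and $f_j=100/(10-j)^2$. The divided differences $f[u_0,\dots,u_m]$ for $m=1,\dots,5$ are $0.56646$, $0.19674$, $0.05568$, $0.01444$ and $0.00368$. The successive upper and lower bounds on $\rho^2$ are

$$1.383,\quad1.220,\quad1.260,\quad1.246,\quad1.252 .$$

With five angles, Eq. (4) gives $0.786<F(1.25)<0.796$ and $0.616<F(1.5)<0.669$, where the true values are $0.790$ and $0.640$. Adding $\cos\Theta=-3/5$ and using Eq. (14) reduces the half-widths to about $0.001$ and $0.005$.

These figures assume exact input at $T=\infty$. Statistical errors propagate linearly, and they are amplified more as angles are added. In this example, errors of $0.1\%$ on the $f_j$ move the upper bound in Eq. (18) by at most $0.03$. For noisy data, Eq. (7) can also be used as input to the convex-optimization methods of Ref. [11].

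Earlier calculations at infinite quark mass discretize the effective action of a moving quark[12, 13]. They are quenched, and their velocity must be renormalized, by 20–25% in Ref. [12]. Expanding in the velocity instead leads to power divergences in the derivatives of $\xi$ beyond the first[14]. Neither difficulty arises in Eq. (2). The best present calculations of the physical form factors[15] are unquenched and far more precise than Ref. [2]. They work at finite quark mass, however, so that $\xi$ can be reached only by extrapolation, and they remove excited states by fitting. To our knowledge, Eq. (4) is the first convergent two-sided bound on $\xi(\omega)$ in terms of finitely many Euclidean correlators of finite length.

Several of the ideas we have used come from elsewhere. Le Yaouanc, Oliver and Raynal derived a positive integral representation of $\xi$ from the Lorentz group and used it to constrain its derivatives[7]; Eq. (7) is a collinear counterpart for a measurable Euclidean ratio. The link between $\xi$ and cusped Wilson lines is due to Korchemsky and Radyushkin[9]. Continuation in a Euclidean angle has been used for high-energy scattering[16], and reflection positivity has been used to constrain cusp anomalous dimensions[17]. Overlap estimates like Eq. (11) are familiar in quantum chemistry[18], and Eq. (14) is related to the dispersive interpolation of form factors[19].

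Finally, we turn to $|V_{cb}|$. In the heavy-quark limit, $d\Gamma/d\omega=|V_{cb}|^2\,\mathcal K(\omega)\,\xi(\omega)^2$, where $\mathcal K$ contains known kinematic and short-distance factors[20]. Let $0<\xi_-\le\xi\le\xi_+$ be the bounds from Eq. (4) or (14), and let $\Delta\Gamma$ be the rate in any interval of $\omega$. Then

$$\frac{\Delta\Gamma}{\int d\omega\,\mathcal K\,\xi_+^2}\ \le\ |V_{cb}|^2\ \le\ \frac{\Delta\Gamma}{\int d\omega\,\mathcal K\,\xi_-^2}\ , \qquad (19)$$

with no assumption about the shape of $\xi$. For physical quark masses the $1/m_{c,b}$ corrections must still be supplied by calculations such as those of Ref. [15]. Equation (4) provides them with a point at $1/m_Q=0$ for each recoil.

## References

1. N. Isgur and M.B. Wise, Phys. Lett. B232 (1989) 113; B237 (1990) 527.
2. L. Lellouch (UKQCD), hep-ph/9312241; S.P. Booth et al. (UKQCD), hep-lat/9308019.
3. C.W. Bernard, Y. Shen and A. Soni, Phys. Lett. B317 (1993) 164; U. Aglietti, G. Martinelli and C.T. Sachrajda, hep-lat/9401004.
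4. W.A. Bardeen and R.B. Pearson, Phys. Rev. D14 (1976) 547.
5. K. Osterwalder and E. Seiler, Ann. Phys. 110 (1978) 440.
6. A. Klein and L.J. Landau, J. Funct. Anal. 44 (1981) 121; J. Fröhlich, Adv. Appl. Math. 1 (1980) 237; J. Fröhlich, K. Osterwalder and E. Seiler, Ann. Math. 118 (1983) 461.
7. A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:0904.1942; arXiv:1407.1001.
8. K.Yu. Osipenko, Math. Notes 19 (1976) 17.
9. A.M. Polyakov, Nucl. Phys. B164 (1980) 171; R.A. Brandt, F. Neri and M. Sato, Phys. Rev. D24 (1981) 879; G.P. Korchemsky and A.V. Radyushkin, Nucl. Phys. B283 (1987) 342; Phys. Lett. B279 (1992) 359.
10. M. Lüscher, JHEP 08 (2010) 071; M. Lüscher and P. Weisz, arXiv:1101.0963. For the matching of flowed Wilson-line operators see X.-P. Wang, arXiv:2610.40225.
11. R. Abbott, S. Fields, W.I. Jay, P. Oare and M. Saccardi, arXiv:2605.20509; S. Mutzel and A. Tilloy, arXiv:2606.09791.
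12. J.E. Mandula and M.C. Ogilvie, hep-lat/9210042; hep-lat/9602004.
13. S. Hashimoto and H. Matsufuru, hep-lat/9511027; J. Christensen, T. Draper and C. McNeile, hep-lat/9710025; hep-lat/9912046.
14. U. Aglietti and V. Giménez, hep-lat/9503001.
15. A. Bazavov et al. (Fermilab Lattice and MILC), arXiv:2105.14019; J. Harrison and C.T.H. Davies (HPQCD), arXiv:2304.03137; Y. Aoki et al. (JLQCD), arXiv:2306.05657. For a recent analysis see M. Bordone, O. Heald and A. Jüttner, arXiv:2606.23410.
16. E. Meggiolaro, Z. Phys. C76 (1997) 523; M. Giordano and E. Meggiolaro, Phys. Rev. D78 (2008) 074510.
17. G. Cuomo, Y.-C. He and Z. Komargodski, arXiv:2406.10186; G. Cuomo, S. Giombi and L. Tizzano, arXiv:2608.03704; J. Chandra, arXiv:2608.28531; R.A. Lanzetta, I. Moult and Y. Wang, arXiv:2609.04041.
18. F. Weinhold, Adv. Quantum Chem. 6 (1972) 299.
19. C.G. Boyd, B. Grinstein and R.F. Lebed, Phys. Rev. Lett. 74 (1995) 4603; L. Lellouch, Nucl. Phys. B479 (1996) 353.
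20. M. Neubert, Phys. Rep. 245 (1994) 259.
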